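\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bI}{\mathbf I}
\newcommand{\fd}{\mathfrak d}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Heat expansions on $\Z^d$ and the bispectral problem]
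{Heat kernel expansions on $\Z^d$ and the bispectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nearest-neighbor difference operator on $\Z^d$, with no assumption on the growth or regularity of its coefficients. We ask when its heat kernel is a finite sum of products of Bessel functions $I_{k_1}(2c_1t)\cdots I_{k_d}(2c_dt)$ with coefficients polynomial in $t$. This is a lattice form of Hadamard's problem, which Iliev solved for $d=1$.

For every $d$ and distinct $c_1^2,\dots,c_d^2$, we prove that the heat kernel is finite if and only if $L$ is, up to gauge, a rational Darboux transform of the free operator, or equivalently a bispectral operator with a rational Baker function. For arbitrary $c_i$ the same conditions characterize the finite expansions that depend rationally on the source point. This proviso cannot be removed when two of the $c_i^2$ coincide. We also show that every Adler--Moser $\tau$-function of the KdV hierarchy yields nonseparable operators with finite heat kernel in every dimension. In contrast with Schr\"odinger operators, their singularities need not lie on hyperplanes.
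\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

For small times, the heat kernel of a Schr\"odinger operator $\Delta+V(x)$ on $\mathbb R^d$ is described by the series
\begin{equation*}
\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{d/2}}\sum_{k=0}^{\infty}H_k(x,y)t^k .
\end{equation*}
The same coefficients $H_k$ control Huygens' principle for the wave equation, and the search for potentials with a terminating series is a form of Hadamard's problem. On the line these potentials are the rational solutions of the Korteweg--de Vries (KdV) hierarchy \cite{AM,I1,LS}, which are also the rank one solutions of the bispectral problem \cite{DG}. In several variables the main examples are the Calogero--Moser potentials with integer couplings and their deformations \cite{BV1,CFV}. Berest and Veselov \cite{BV2} proved that the poles of a potential intertwined with the Laplacian lie on hyperplanes.

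Gr\"unbaum and Iliev \cite{GI} found the lattice counterpart of this phenomenon. The bispectral second-order difference operators of Haine and Iliev \cite{HI} have heat kernels which are finite sums of Bessel functions. Iliev \cite{I2} then proved that no other second-order operator on $\Z$ has a kernel of this form. His proof passes through the Toda flows and the spectral curve, and neither tool is available for a general operator on $\Z^d$. In several discrete variables there are important bispectral examples, namely the Ruijsenaars operators with integer coupling studied by Chalykh \cite{C}. We are not aware of any earlier result that deduces the structure of an operator on $\Z^d$, $d\geq2$, from the finiteness of its heat kernel. The purpose of this paper is to prove such a result in all dimensions. We begin with the necessary notation.

Let $\cE=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors in $\Z^d$. For $\nu\in\Z^d$ put $|\nu|=\sum|\nu_i|$ and $E^\nu f(n)=f(n+\nu)$. Throughout the paper
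\begin{equation}\label{1.1}
L=b(n)\Id+\sum_{e\in\cE}a_e(n)E^e ,
\end{equation}
where $b$ and $a_e$ are complex functions on $\Z^d$ and the $a_e$ vanish nowhere. A \emph{gauge transformation} replaces $L$ by $\theta^{-1}L\theta$, where $\theta(n)$ vanishes nowhere. The heat kernel $u(n,m;t)$ is the unique formal power series in $t$ such that
\begin{equation}\label{1.2}
\pd_tu=Lu,\qquad u(n,m;0)=\delta_{n,m}.
\end{equation}
We fix nonzero complex \emph{rates} $c_1,\dots,c_d$, write $c_{\pm e_i}=c_i$, and set
\begin{equation*}
\lambda(z)=\sum_{i=1}^dc_i(z_i+z_i^{-1}),\qquad v_i(z)=c_i(z_i-z_i^{-1}),\qquad
v_\alpha=\sum_{i=1}^d\alpha_iv_i\quad(\alpha\in\C^d).
\end{equation*}
The free operator $L_0=\lambda(E)$ has heat kernel $\bI_{n-m}(t)$, where $\bI_k(t)=\prod_iI_{k_i}(2c_it)$ and $I_j$ is the modified Bessel function. We say that the heat kernel of $L$ is \emph{finite} if
\begin{equation}\label{1.3}
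u(n,m;t)=\sum_{\ep\in\{0,1\}^d}p_\ep(n,m;t)\,t^{|\ep|}\,\bI_{n-m-\ep}(t),
\end{equation}
where the $p_\ep$ are polynomials in $t$ of degree at most some fixed $N$. Their dependence on $n$ and $m$ is arbitrary, so finiteness is gauge invariant. For $d=1$, formula \eqref{1.3} is the expansion in two Bessel functions considered in \cite{I2}.

Our main result is Theorem \ref{th6.1}. If $c_1^2,\dots,c_d^2$ are distinct, then the heat kernel is finite if and only if, in a suitable gauge, $L$ has rational coefficients and there are difference operators $P,Q$ with rational coefficients such that
\begin{equation}\label{1.4}
LQ=QL_0,\qquad PQ=v_{\alpha^{(1)}}(E)\cdots v_{\alpha^{(s)}}(E)
\end{equation}
for some nonzero vectors $\alpha^{(j)}\in\C^d$. It is also equivalent that $L$ be bispectral with a rational Baker function, and that $e^{tL}e^{-tL_0}$ be a polynomial in $t$, again in a suitable gauge. For $d=1$ and $c_1=1$ we have $v_1(E)^2=L_0^2-4\,\Id$, so \eqref{1.4} describes the Darboux transformations at the end points of the spectrum that appear in \cite{I2}.

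Theorem \ref{th6.2} treats arbitrary rates, including the standard Laplacian. There the same conditions characterize the expansions \eqref{1.3} whose coefficients are rational in $m$. An extra hypothesis is really needed. As soon as $c_i^2=c_j^2$ for some $i\ne j$, there are operators with finite heat kernel that depend on an arbitrary sequence of parameters and are not rational in any gauge.

The class of operators so characterized is larger than the continuous theory suggests. After some preliminaries in Section \ref{se2}, we show in Section \ref{se3} that
\begin{equation*}
L=\sum_{e\in\cE}c_e\frac{\tau(n-e)}{\tau(n)}E^e
\end{equation*}
has a finite heat kernel whenever $\tau$ is an Adler--Moser polynomial written in $d$ Miwa variables. These operators are not separable, and their poles can lie on curved hypersurfaces. The theorem of Berest and Veselov survives only at infinity. We prove in Section \ref{se4} that the asymptotic cone of the singular set is always a union of hyperplanes.

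For differential operators, the termination of $e^{tL}\theta e^{-tL_0}$ is Berest's gauge condition \cite{B}, a descendant of the ad-condition of \cite{DG}. Its equivalence with the existence of an intertwiner holds in a general algebraic setting \cite[Lemma 4.1]{BC}, and we use these ideas freely. The main difficulty is to reach this condition from \eqref{1.3}. We do so in Sections \ref{se5} and \ref{se6} by letting the source point $m$ become complex. A bound on the order of vanishing of sums of Bessel products gives a unique continuation theorem. This in turn forces the $p_\ep$ to be polynomials in $m$ of bounded degree, up to a common factor.

We do not give an explicit list of all operators satisfying \eqref{1.4} when $d\geq2$. Nor do we describe all the nonrational solutions that occur for coinciding rates.

\section{Difference operators on $\Z^d$}\label{se2}

In this section we fix the algebraic notation and record a sufficient condition for finiteness.

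A difference operator is a finite sum $X=\sum_\nu x_\nu(n)E^\nu$. Its matrix entries are $X(n,n+\nu)=x_\nu(n)$, and its transpose is denoted by $X^*$. We put $\hat X(n,z)=\sum_\nu x_\nu(n)z^\nu$, so that $Xz^n=\hat X(n,z)z^n$. Let $\cO$ be the ring of rational functions of $n$ whose denominators have no zeros on $\Z^d$. We denote by
\begin{equation*}
\cD\subset\cD_\cO\subset\cR
\end{equation*}
the rings of difference operators with coefficients in $\C[n]$, $\cO$ and $\C(n)$, respectively.

Expanding $f(sn)$ at $s=\infty$, we write a rational function $f$ as a formal sum of homogeneous rational functions of decreasing degrees. For $0\ne X\in\cR$ let $\sigma(X)$ be the first nonzero homogeneous component of $\hat X(n,z)$ with respect to $n$, and let $\deg X$ be its degree. We put $\deg0=-\infty$. Since $\sigma(XY)=\sigma(X)\sigma(Y)$, the ring $\cR$ has no zero divisors. Commutation with a constant coefficient operator lowers the degree, and is therefore locally nilpotent on $\cD$. The component of $[L_0,X]$ of degree $\deg X-1$ is
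\begin{equation}\label{2.1}
\pd_v\sigma(X),\qquad\text{where}\quad\pd_v=\sum_{i=1}^dv_i(z)\frac{\pd}{\pd n_i}.
\end{equation}

Put $\fd(X)=LX-XL_0$. Then
\begin{equation}\label{2.2}
e^{tL}Xe^{-tL_0}=\sum_{j\geq0}\frac{t^j}{j!}\fd^j(X),\qquad
L^kX=\sum_{j=0}^k\binom kj\fd^j(X)L_0^{k-j}.
\end{equation}
We call $L$ \emph{terminating} if $e^{tL}e^{-tL_0}$ is a polynomial in $t$, that is, if $\fd^j(1)=0$ for large $j$. The gauge transform $\theta^{-1}L\theta$ is terminating exactly when $\fd^j(\theta)=0$ for large $j$. Note that $\fd^j(\theta)$ contains only shifts $E^\nu$ with $|\nu|\le j$.

The recurrence relations for the Bessel functions give
\begin{equation}\label{2.3}
\pd_t\bI_k=\sum_{e\in\cE}c_e\bI_{k+e},\qquad k_i\bI_k=c_it\,(\bI_{k-e_i}-\bI_{k+e_i}).
\end{equation}

\begin{Lemma}\label{le2.1}
If $|\nu|\le j$, then $t^j\bI_{k+\nu}$ is a linear combination of the functions $t^{|\ep|}\bI_{k-\ep}$, $\ep\in\{0,1\}^d$, with coefficients in $\C[k,t]$. In particular, a terminating operator has a finite heat kernel, with $p_\ep$ polynomial in $m$.
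\end{Lemma}

\begin{proof}
For $d=1$ the first statement follows from the second relation in \eqref{2.3} by induction on $|\nu|$. The general case follows by taking products. For the second statement, apply the first to $e^{tL}=\sum_jt^j\fd^j(1)e^{tL_0}/j!$.
\end{proof}

The next argument is the one used by Chalykh \cite{C} for Ruijsenaars operators.

\begin{Proposition}\label{pr2.2}
Let $L\in\cD_\cO$ and $\deg(L-L_0)<0$. Suppose that $\theta$ is a polynomial without zeros on $\Z^d$ and that $L^j\theta\in\cD$ for all $j\geq0$. Then $\theta^{-1}L\theta$ is terminating.
\end{Proposition}

\begin{proof}
The operator $\fd^j(\theta)=\sum_i(-1)^{j-i}\binom jiL^i\theta L_0^{j-i}$ belongs to $\cD$ and has degree at most $\deg\theta-j$. Hence it vanishes for $j>\deg\theta$.
\end{proof}

In practice it is often enough to examine $L^2$.

\begin{Lemma}\label{le2.3}
Let $\Z^d$ act on a polynomial ring $\cP$ by automorphisms $f\mapsto f_\nu$. Let $L$ be an operator of the form \eqref{1.1} over the field of fractions of $\cP$. Suppose that $\tau L$ and $qL^2$ have coefficients in $\cP$ for some coprime $\tau,q\in\cP$. If $\theta=\tau\prod_{e\in\cE}\tau_e$, then $L^j\theta$ has coefficients in $\cP$ for all $j\geq0$.
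\end{Lemma}

\begin{proof}
The cases $j=0,1$ hold because $\tau$ divides $\theta$ and every $\theta_e$. If $X$ and $LX$ have coefficients in $\cP$, then so do $\tau L^2X$ and $qL^2X$, and hence so does $L^2X$.
\end{proof}

\begin{Example}
Let $x=\sum\alpha_in_i+\gamma$ have no zeros on $\Z^d$, and put $Y=x^{-1}v_\alpha(E)$. Since $[L_0,x]=v_\alpha(E)$, we have $[L_0,Y]=-Y^2$. Therefore
\begin{equation*}
e^{t(L_0+jY)}=(\Id+tY)^je^{tL_0},\qquad j=0,1,2,\dots.
\end{equation*}
This is a lattice version of a construction of Vainberg and Gindikin \cite{VG}; see also \cite{B}.
\end{Example}

\section{Finite heat kernels from the KdV hierarchy}\label{se3}

Let $S(x)=S^{(k)}(x_1,x_3,\dots,x_{2k-1})$ be the Schur polynomial of the partition $(k,k-1,\dots,1)$, written in the KP time variables. Thus $S^{(1)}=x_1$ and $S^{(2)}=x_1^3/3-x_3$. These are the Adler--Moser $\tau$-functions of the KdV hierarchy \cite{AM,DJKM}. They depend only on the odd times, and the term of highest total degree in $S^{(k)}$ is a nonzero multiple of $x_1^{k(k+1)/2}$.

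Put $[a]=(a,a^3/3,\dots,a^{2k-1}/(2k-1))$, so that $[-a]=-[a]$. We write $S_a=S(x+[a])$ and $S_{a,b}=S(x+[a]+[b])$. Like every KP $\tau$-function, $S$ satisfies the Hirota--Miwa equation \cite{M}
\begin{equation}\label{3.1}
a(b-c)S_aS_{b,c}+b(c-a)S_bS_{c,a}+c(a-b)S_cS_{a,b}=0 .
\end{equation}
For $\alpha\in\C^d$ and $\gamma\in\C^k$ define
\begin{equation}\label{3.2}
\tau(n)=S^{(k)}\big(\gamma+n_1[\alpha_1]+\dots+n_d[\alpha_d]\big),\qquad
L_\tau=\sum_{e\in\cE}c_e\frac{\tau(n-e)}{\tau(n)}E^e .
\end{equation}
We assume that $\tau$ has no zeros on $\Z^d$. This excludes only countably many values of the first coordinate of $\gamma$.

\begin{Theorem}\label{th3.1}
For all $d$, $k$ and all rates, $L_\tau$ is gauge equivalent to a terminating operator, and so its heat kernel is finite. If $k\geq1$ and all $\alpha_i\ne0$, then $L_\tau$ is not gauge equivalent to a sum of two operators in complementary nonempty sets of variables.
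\end{Theorem}

\begin{proof}
Setting $c=-a$ in \eqref{3.1} gives
\begin{equation*}
(a+b)S_aS_{b,-a}+(b-a)S_{-a}S_{a,b}=2b\,S\,S_b .
\end{equation*}
Multiply by $S_{-b}$ and add the same identity with $a$ and $b$ exchanged. We obtain
\begin{equation}\label{3.3}
(a+b)\,T(a,b)=2S\,(aS_aS_{-a}+bS_bS_{-b}),
\end{equation}
where $T(a,b)=S_{-a}S_bS_{a,-b}+S_{-b}S_aS_{b,-a}$. Hence $S$ divides $T(a,b)$ in $\C[x,a,b]$.

Treat the $\alpha_i$ as indeterminates and put $\alpha_{\pm e_i}=\pm\alpha_i$. Let $\Z^d$ act on $\cP=\C[x,\alpha]$ so that $e\in\cE$ sends $x$ to $x+[\alpha_e]$. The square of $L=\sum_ec_eS^{-1}S_{-\alpha_e}E^e$ is
\begin{equation*}
L^2=\frac12\sum_{e,e'\in\cE}c_ec_{e'}
\frac{T(\alpha_e,\alpha_{e'})}{S\,S_{\alpha_e}S_{\alpha_{e'}}}E^{e+e'} .
\end{equation*}
Thus $qL^2$ has coefficients in $\cP$ for $q=\prod_eS_{\alpha_e}^2$.

The polynomials $S$ and $q$ are coprime. Indeed, if a factor $f(x)$ of $S$ divides $S_a$ in $\C[x,a]$, then $f(x-[a])$ divides $S(x)$ and so is independent of $a$. Since the vectors $[a]$ span $\C^k$, the factor $f$ is constant. We now apply Lemma \ref{le2.3}, give the $\alpha_i$ their numerical values, and substitute $x=\gamma+\sum n_i[\alpha_i]$. The hypotheses of Proposition \ref{pr2.2} then hold for $L_\tau$, which proves the first statement.

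The products $a_e(n)a_{-e}(n+e)$ are gauge invariant. For $L_\tau$ they equal
\begin{equation}\label{3.4}
c_e^2\,\frac{\tau(n-e)\tau(n+2e)}{\tau(n)\tau(n+e)}
=c_e^2\Big(1-\frac{k(k+1)\alpha_e^2}{(\alpha_1n_1+\dots+\alpha_dn_d)^2}+\cdots\Big),
\end{equation}
where the dots stand for components of lower degree. Each of these functions depends on all the variables, which proves the second statement.
\end{proof}

\begin{Remark}\label{re3.2}
Let $k=2$, $d\geq2$ and $\alpha_1\alpha_2(\alpha_1^2-\alpha_2^2)\ne0$. Then $x_1$ and $x_3$ are independent affine functions of $n$, so $\tau$ is an irreducible cubic. For $e=e_1$ the invariant \eqref{3.4} has a pole along $\tau=0$. Thus no gauge transformation puts the singularities of $L_\tau$ on hyperplanes. We also note that the vanishing of $T(a,b)$ at the zeros of $S$ is a case of the Bethe equations for the zeros of $\tau$-functions; see \cite{KLWZ}.
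\end{Remark}

The next example shows that operators with a symmetrizing weight need not be related to root systems either.

\begin{Example}\label{ex3.3}
Let $d=2$ and $E_i=E^{e_i}$. Choose $\alpha_1,\alpha_2,h$, linearly independent over $\mathbb Q$, such that
\begin{equation}\label{3.5}
c_1^2\alpha_1^2(h^2-\alpha_1^2)=c_2^2\alpha_2^2(h^2-\alpha_2^2).
\end{equation}
Put $p=(\alpha_1+\alpha_2)/2$, $q=(\alpha_1-\alpha_2)/2$, $x=\alpha_1n_1+\alpha_2n_2+\gamma$ with generic $\gamma$, and $y=x-h$. The operator
\begin{align*}
L={}&c_1\frac{(x-q)(y-p)}{(x+p)(y+q)}E_1+c_1\frac{(x+q)(y+p)}{(x-p)(y-q)}E_1^{-1}\\
&+c_2\frac{(x+q)(y-p)}{(x+p)(y-q)}E_2+c_2\frac{(x-q)(y+p)}{(x-p)(y+q)}E_2^{-1}
\end{align*}
is symmetric with respect to the weight $(x^2-q^2)^{-1}(y^2-p^2)^{-1}$. Its residue on $x=-p$ is proportional to $c_1\alpha_1(h+\alpha_1)E_1+c_2\alpha_2(h+\alpha_2)E_2$. On that line
\begin{align*}
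E_1L&=\frac{2q}{h}\Big(c_2\frac{h+\alpha_2}{\alpha_1}E_1E_2-c_1\frac{h-\alpha_1}{\alpha_2}\Id\Big),\\
E_2L&=-\frac{2q}{h}\Big(c_1\frac{h+\alpha_1}{\alpha_2}E_1E_2-c_2\frac{h-\alpha_2}{\alpha_1}\Id\Big).
\end{align*}
By \eqref{3.5}, $L^2$ has no pole on $x=-p$. The formula for $L$ is unchanged by the substitutions $(n,x,y)\mapsto(-n,-x,-y)$ and $(n_2,\alpha_2,x,y)\mapsto(-n_2,-\alpha_2,y,x)$. Hence $L^2$ has no poles on $x=p$ or $y=\pm q$ either. Lemma \ref{le2.3} and Proposition \ref{pr2.2} show that the heat kernel is finite.
\end{Example}

\section{Darboux transformations from $L_0$}\label{se4}

Throughout this section $L$ is a terminating operator. We show that it has rational coefficients and that it satisfies \eqref{1.4}.

\subsection{Rationality of the coefficients}

Let $\cF$ be the ring of functions $f$ on $\Z^d$ with the following property. There is an $M$ such that, on every lattice line parallel to a coordinate axis, $f$ is a quotient of polynomials of degree at most $M$ whose denominator has no integer zeros. Clearly $\cO\subset\cF$.

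\begin{Lemma}\label{le4.1}
The coefficients of $L$ belong to $\cF$.
\end{Lemma}

\begin{proof}
Suppose that $\fd^{r+1}(1)=0$, and fix $n$ and $e\in\cE$. Taking the entry $(n,n+ke)$ in the second formula of \eqref{2.2} with $X=1$, we get
\begin{equation*}
\prod_{j=0}^{k-1}a_e(n+je)=c_e^k\,T_n(k),\qquad k\geq0,
\end{equation*}
where $T_n$ is a polynomial of degree at most $r$. It has no zeros at integers $k\geq0$, and $a_e(n+ke)=c_eT_n(k+1)/T_n(k)$.

Now let $e'=0$ or $e'\in\cE\setminus\{\pm e\}$, and put $a_0=b$. Summing over paths gives
\begin{equation*}
L^{k+1}(n,n+ke+e')=c_e^k\,T_{n+e'}(k)\sum_{j=0}^k\frac{T_n(j)}{T_{n+e'}(j)}\,a_{e'}(n+je).
\end{equation*}
By \eqref{2.2}, the left side is a linear combination, with coefficients independent of $k$, of the numbers
\begin{equation*}
\binom{k+1}{j}L_0^{k+1-j}(n+\nu,n+ke+e'),\qquad|\nu|\le j\le r .
\end{equation*}
A path contributing to such an entry has at most one step different from $e$. So the left side is $c_e^k$ times a polynomial in $k$ of degree at most $r+1$. Dividing by $c_e^kT_{n+e'}(k)$ and taking a difference in $k$, we see that $a_{e'}(n+ke)$ is given for $k\geq1$ by a rational function of bounded degree without poles at these points. Since $n$ is arbitrary, the rational functions obtained on the half-lines of a given line agree.
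\end{proof}

The next lemma is an algebraic Hartogs theorem; compare \cite{P}.

\begin{Lemma}\label{le4.2}
For every $f\in\cF$ there are polynomials $p$ and $q\ne0$ with $qf=p$ on $\Z^d$. The map $f\mapsto p/q$ is an injective homomorphism $\cF\to\C(n)$ commuting with shifts.
\end{Lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Write $n=(n',k)$ and consider the linear system
\begin{equation*}
\sum_{j=0}^Mq_jk^jf(n',k)=\sum_{j=0}^Mp_jk^j\qquad(k\in\Z)
\end{equation*}
for the unknowns $p_j,q_j$. It has a nonzero solution for each $n'$, so its minors of size $2M+2$ vanish identically. By induction we may regard it as a system over $\C(n')$, and it has a nonzero solution in $\C[n']$. This gives $p$ and $q$. Here $q\ne0$, since $q=0$ would force $p=0$.

It remains to check that $qf=0$ implies $f=0$. By induction $f(\cdot,k)=0$ whenever $q(\cdot,k)\neq0$, hence for all but finitely many $k$. Since $f$ is rational in $k$, it vanishes identically.
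\end{proof}

We may therefore compute in $\cR$. Every identity obtained there between operators with coefficients in $\cF$ holds on the whole lattice.

\subsection{Constructing the operators $P$ and $Q$}

The formula for $Q$ below is the analog of Berest's formula for the Baker--Akhiezer function; see \cite{B,C,CFV}. Here the polynomial $\rho$ is not given in advance and has to be found.

\begin{Proposition}\label{pr4.3}
Let $r$ be the degree of $e^{tL}e^{-tL_0}$ in $t$, and put $Q=\fd^r(1)/r!$, so that $LQ=QL_0$. There is a nonzero homogeneous polynomial $\rho$ of degree $r$ such that the following hold with $A(z)=\rho(v_1(z),\dots,v_d(z))$.
\begin{itemize}
\item[(a)] $\deg(L-L_0)<0$ and $\sigma(Q)=A(z)/\rho(n)$.
\item[(b)] For every $Y\in\cD$ we have $YA(E)^j\in Q\cD$ for large $j$.
\item[(c)] $PQ=A(E)^k$ and $PL=L_0P$ for some $P\in\cD$ and $k\geq1$.
\item[(d)] There is a polynomial $\tau$ with leading homogeneous part $\rho$ and without zeros on $\Z^d$, such that the denominators of $L$ and $Q$ divide products of lattice translates of $\tau$. In particular, $L,Q\in\cD_\cO$.
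\end{itemize}
\end{Proposition}

\begin{proof}
If $\deg(L-L_0)\geq0$, then $\sigma(\fd^j(1))=\sigma(L-L_0)^j\ne0$ for all $j$, which is impossible. So $\deg(L-L_0)<0$. Let $\ell(n,z)$ be the component of $L-L_0$ of degree $-1$. By \eqref{2.1}, $\fd^j(1)$ has degree at most $-j$, and its component of degree $-j$ is $s_j=(\pd_v+\ell)^j1$. For the moment let $r$ denote the last index with $s_r\ne0$. Then $(\pd_v+\ell)s_r=0$, and so
\begin{equation*}
\pd_v+\ell=s_r\circ\pd_v\circ s_r^{-1},\qquad\pd_v^r(s_r^{-1})=1 .
\end{equation*}
Write $s_r=g(n,z)/\rho(n)$ in lowest terms, with $\rho\in\C[n]$ homogeneous. Over $\C(z)$ we can choose linear coordinates in which $\pd_v=\pd/\pd\xi$. Since $\rho/g$ is a polynomial in $\xi$, Gauss' lemma gives $\pd_vg=0$. Thus $\pd_v^r\rho=g\ne0$ and $\pd_v^{r+1}\rho=0$. On the other hand, if $h=\deg\rho$, then $\pd_v^h\rho=h!\,\rho(v)\ne0$, because the $v_i$ are algebraically independent. Hence $h=r$, $g=r!\,A(z)$ and
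\begin{equation}\label{4.1}
\pd_v+\ell=\rho^{-1}\circ\pd_v\circ\rho .
\end{equation}

Let $\cM$ be the set of $X\in\cR$ annihilated by a power of $\fd$. We have $\fd(XY)=\fd(X)Y+X[L_0,Y]$, so $\cM$ is a right $\cD$-module, and it contains $\cD$. If $0\ne X\in\cM$, then by \eqref{4.1} a power of $\pd_v$ annihilates $\rho\,\sigma(X)$. As above, $\pd_v$ annihilates its reduced denominator. This denominator lies in $\C[n]$ and the $v_i$ are linearly independent, so it is constant. Therefore
\begin{equation}\label{4.2}
\rho\,\sigma(X)\in\C[n,z^{\pm1}]\quad\text{and}\quad\deg X\geq-r\qquad(0\ne X\in\cM).
\end{equation}
In particular $\fd^{r+1}(1)=0$. So $r$ has the meaning given in the statement, and (a) follows.

For $0\ne X\in\cM$, use \eqref{4.2} to choose $Y_1\in\cD$ with $\sigma(Y_1)=\rho\,\sigma(X)$. Then $XA(E)-QY_1$ belongs to $\cM$ and has smaller degree than $X$. By \eqref{4.2}, repeating this step eventually gives zero. This proves (b).

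In particular, $A(E)^j=QY$ for some nonzero $Y\in\cD$. Commutation with $A(E)$ is locally nilpotent on $\cD$, so $A(E)^kY=PA(E)^j$ for large $k$ and some $P\in\cD$. Then $PQY=A(E)^kY$, whence $PQ=A(E)^k$. Also $PLQ=PQL_0=L_0PQ$. This proves (c).

Order the shifts lexicographically, and let $\tau$ be the coefficient of the highest shift in $P$. The identity $PQ=A(E)^k$ holds on the whole lattice. Its highest coefficient is a nonzero constant, so $\tau$ has no zeros on $\Z^d$. Since also $\sigma(P)\sigma(Q)=A^k$, the highest shifts of $P$ and $Q$ must occur in $\sigma(P)$ and $\sigma(Q)$. As $\sigma(P)=\rho A^{k-1}$, we can rescale $\tau$ to have leading part $\rho$.

Finally, suppose that $PX$ has coefficients in the ring generated by $\C[n]$ and the inverses of the translates of $\tau$. Then so does $X$, by descending induction on its shifts. Taking $X=Q$ and $X=L$ and using (c), we obtain (d).
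\end{proof}

\subsection{The singular set at infinity}

Conjugation by a polynomial can introduce arbitrary extra factors in $\rho$. Once these are removed, only linear factors remain.

\begin{Proposition}\label{pr4.4}
If $r$ is minimal among the terminating operators gauge equivalent to $L$, then $\rho$ is a product of linear forms.
\end{Proposition}

\begin{proof}
The coefficients of $P^*$ have no nonconstant common factor $f$. Otherwise $P=P_1f$ with $P_1\in\cD$ and $\deg P_1<r$. The factor $f$ divides a translate of $\tau$, so it has no zeros on $\Z^d$. For $L_1=fLf^{-1}$ we have $P_1L_1=L_0P_1$, and hence
\begin{equation}\label{4.3}
P_1e^{tL_1}e^{-tL_0}=e^{tL_0}P_1e^{-tL_0}.
\end{equation}
The right side has degree at most $\deg P_1$ in $t$, contrary to the minimality of $r$.

Put $\Phi(n,z)=\widehat{P^*}(n,z)/A(z^{-1})^{k-1}$. This is a polynomial in $n$ with leading part $\rho$. Fix $z_0$ with $A(z_0)\ne0$, let $f(n)=\Phi(n,z_0)$, and put $L'=f^{-1}L^*f\in\cR$. Expand
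\begin{equation*}
w=\Phi/f=1+w_1+w_2+\cdots,\qquad\widehat{L'}=\lambda+\ell_1+\ell_2+\cdots,
\end{equation*}
where $w_j$ and $\ell_j$ are homogeneous of degree $-j$ in $n$. We have $w_j\in\C(n)[z^{\pm1},A^{-1}]$ and $w_j(n,z_0)=0$. The equation $L'(wz^n)=\lambda wz^n$ gives $\ell_1=0$. It also expresses $\ell_{j+1}+\pd_vw_j$ polynomially through the coefficients of $\ell_2,\dots,\ell_j$ and through $w_1,\dots,w_{j-1}$ and their derivatives.

Suppose that $\pi$ is a nonlinear irreducible factor of $\rho$, and let $H=\{\pi=0\}$. We claim that no $w_j$ has a pole along $H$. Otherwise take the first one that does, and write $w_j=g/\pi^p$ with $p\geq1$ and $g|_H\ne0$. Then $\ell_2,\dots,\ell_j$ and $\ell_{j+1}+\pd_vw_j$ are regular along $H$. Comparing the poles of order $p+1$, we find that
\begin{equation}\label{4.4}
(g\,\pd_v\pi)|_H\ \text{ is a linear combination of $1$ and the $z^e$, $e\in\cE$, over }\C(H).
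\end{equation}

The Laurent polynomial $\pd_v\pi|_H$ is coprime to $A$. Indeed, $H$ is not a hyperplane, so $\nabla\pi$ takes two linearly independent values $\alpha,\alpha'$ on $H$. A common irreducible factor would have constant coefficients and would divide both $v_\alpha$ and $v_{\alpha'}$. This is impossible, because $z\mapsto v(z)$ has finite fibers.

It follows that $g|_H$ is a Laurent polynomial in $z$. The Newton polytope of $\pd_v\pi|_H$ contains $\pm e_i$ for some $i$. Newton polytopes add under multiplication, so by \eqref{4.4} every exponent $\nu$ of $g|_H$ satisfies $|\nu\pm e_i|\le1$. Thus $\nu=0$, and $g|_H$ does not depend on $z$. Since it vanishes at $z_0$, it is zero. This contradiction proves the claim.

By the first paragraph, $\Phi$ and $f$ are coprime in $\C(z)[n]$. Let $n_i$ be a variable occurring in $\pi$. There are $h_1,h_2\in\C(z)[n]$ such that $h=h_1\Phi+h_2f$ is nonzero and independent of $n_i$. By the claim, all homogeneous components of $h/f=h_1w+h_2$ are regular along $H$. But the first component is $\sigma(h)/\rho$, and $\pi$ does not divide $\sigma(h)$. Hence $\pi$ cannot exist.
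\end{proof}

\section{Solutions built from Bessel functions of complex order}\label{se5}

We return to an arbitrary operator \eqref{1.1}. In this section we study solutions of the heat equation which have the shape \eqref{1.3}, with $m$ replaced by a point $\mu\in\C^d$.

\subsection{A bound for the order of vanishing}

For $\kappa\in\C$ put
\begin{alignat*}{3}
C^+_\kappa&=I_\kappa,\quad&C^-_\kappa&=I_{-\kappa},\quad&
\omega^\pm(\kappa)&=\pm\operatorname{Re}\kappa\quad\text{if }\kappa\notin\Z,\\
C^+_\kappa&=I_\kappa,\quad&C^-_\kappa&=(-1)^\kappa K_\kappa,\quad&
\omega^\pm(\kappa)&=\pm|\kappa|\quad\text{if }\kappa\in\Z,
\end{alignat*}
where $K_\kappa$ is the modified Bessel function of the second kind. For $k\in\C^d$ let $J_k(t)$ be the vector with the $2^d$ components
\begin{equation*}
J^\beta_k(t)=\prod_{i=1}^dC^{\beta_i}_{k_i}(2c_it),\qquad\beta\in\{+,-\}^d,
\end{equation*}
defined on the universal cover of $\C\setminus\{0\}$. Put $\omega^\beta(k)=\sum_i\omega^{\beta_i}(k_i)$. We abbreviate $\beta=(+,\dots,+)$ by $+$, so that $J_k^+=\bI_k$ for $k\in\Z^d$. The vectors $J_k$ satisfy \eqref{2.3}, and hence the first statement of Lemma \ref{le2.1}.

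Let $B_\ep(k)=t^{|\ep|}J_{k-\ep}$ and $\vartheta=t\pd_t$. For $d=1$ we have
\begin{equation}\label{5.1}
\vartheta B_0=-kB_0+2c_1B_1,\qquad\vartheta B_1=2c_1t^2B_0+kB_1 .
\end{equation}
This system has trace zero. Taking tensor products, we see that $\det(B_\ep^\beta(k))$ is a nonzero constant for every $d$. The $B_\ep(k)$ thus form a basis of a differential module $M=M_1\otimes\dots\otimes M_d$ over $\C(t)$, where each $M_i$ has rank two. We fix $N$ and set
\begin{equation*}
V_k=\Big\{\sum_\ep p_\ep(t)B_\ep(k):\ p_\ep\in\C[t],\ \deg p_\ep\le N\Big\}.
\end{equation*}
For a series in the functions $t^a(\log t)^j$, let $\ord$ be the least real part of an exponent $a$ that occurs.

We call $k\in\C^d$ \emph{admissible} if at most one $k_i$ lies in $\frac12+\Z$, and $k_i\pm k_j\notin\Z$ whenever $i\ne j$ and $c_i^2=c_j^2$. The following estimate is proved by the Wronskian method of Siegel and Shidlovskii \cite{S}. What matters for us is that the bound does not depend on $k$.

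\begin{Lemma}\label{le5.1}
Let $C=2^{d+1}N+4^d$. If $k$ is admissible and $0\ne U\in V_k$, then for every $\beta$ we have $U^\beta\ne0$ and
\begin{equation*}
\omega^\beta(k)\le\ord U^\beta\le\omega^\beta(k)+C .
\end{equation*}
\end{Lemma}

\begin{proof}
The lower bound follows from the expansions of the Bessel functions at $0$.

Suppose first that $U$ generates the differential module $M$. Then the determinant $\det(\vartheta^jU^\beta)$, $0\le j<2^d$, is nonzero. By \eqref{5.1}, the coordinates of $\vartheta^jU$ in the basis $B_\ep(k)$ are polynomials of degree at most $N+2j$. So the determinant is a polynomial of degree at most $2^dN+4^d$. Its order at $0$ is at least $\sum_\beta\ord U^\beta$, while $\sum_\beta\omega^\beta(k)=0$. Therefore
\begin{equation}\label{5.2}
\ord U^\beta\le\omega^\beta(k)+2^dN+4^d .
\end{equation}

Next we show that $M$ is irreducible if no $k_i$ lies in $\frac12+\Z$. We use two results of Kolchin \cite{Ko}; for the second see also \cite[Proposition 1.8.2]{Ka}. First, the differential Galois group of $M_i$ is $SL_2$ when $k_i\notin\frac12+\Z$. Second, the group of a direct sum of rank two modules with group $SL_2$ is the full product of these groups, unless $M_i\cong\chi\otimes M_j$ for some $i\ne j$ and some module $\chi$ of rank one.

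Suppose that such a $\chi$ exists. Taking determinants shows that $\chi^{\otimes2}$ is trivial. Moreover $\chi$ is unramified outside $0$ and $\infty$, so it is generated by $1$ or by $t^{1/2}$. The formal solutions of $M_i$ at $\infty$ are $t^{-1/2}e^{\pm2c_it}$ times Laurent series in $1/t$. Hence $\chi$ is trivial and $c_i^2=c_j^2$. The monodromy at $0$ then gives $k_i\equiv\pm k_j \pmod{\Z}$, contrary to admissibility. So the Galois group is $SL_2^d$, the module $M$ is irreducible, and \eqref{5.2} applies to every $U\ne0$.

Finally, let $k_1\in\frac12+\Z$. Then $M_1=M_+\oplus M_-$, where $M_\pm$ is spanned by a vector both of whose components are nonzero multiples of $t^{-1/2}e^{\pm2c_1t}$. The module $M'=M_2\otimes\dots\otimes M_d$ is irreducible, and the modules $M_\pm\otimes M'$ have nonisomorphic determinants. They are therefore the only proper nonzero submodules of $M$.

So if $U$ does not generate $M$, then $U=w\otimes U'$ with $w\in M_\pm$ and $U'\in M'$. We choose $w$ with coprime polynomial coordinates. Then the coordinates of both $w$ and $U'$ are polynomials of degree at most $N$. Both components of $w$ are nonzero multiples of $g(t)t^{-1/2}e^{\pm2c_1t}$ for a Laurent polynomial $g$. Their common order $h$ satisfies $h\geq|k_1|$ by the lower bound. It satisfies $h\le N+1$ by the growth of $w$ on the ray $\pm c_1t>0$. Thus $h-\omega^{\beta_1}(k_1)\le2N+2$. Combining this with \eqref{5.2} for $U'$ completes the proof.
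\end{proof}

\subsection{Unique continuation}

For $d\geq2$, a solution of $\pd_tU=LU$ is not determined by its values on a finite set. We show that this changes when $U(n)\in V_{n-\mu}$ for all $n$.

\begin{Lemma}\label{le5.2}
Let $f\ne0$ be a vector-valued function supported on the sphere $|n|=R+1$, such that
\begin{equation}\label{5.3}
\sum_{e\in\cE}a_e(n)f(n+e)=0\qquad\text{for }|n|=R .
\end{equation}
Then there are a point $n$ with $f(n)\ne0$ and signs $\eta_1,\dots,\eta_d$ with the following property. For every integer $1\le l\le R/d$, the vector $f(n)$ is a linear combination of the vectors $f(n+\nu)$ with $|\nu|=2l$ and $0\le\eta_j\nu_j\le l$ for all $j$.
\end{Lemma}

\begin{proof}
Choose $n$ in the support of $f$ with as many nonzero coordinates as possible. After reflecting and permuting the axes we may assume that $n_1\geq\dots\geq n_s>0$ and that the other coordinates vanish. Then $n_1>R/d$.

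Equation \eqref{5.3} at $n-e_1$ expresses $f(n)$ through the vectors $f(n-e_1+e_j)$, $2\le j\le s$. Indeed, the remaining neighbors of $n-e_1$ on the sphere have more nonzero coordinates than $n$, so $f$ vanishes there. Since $n_1>l$, this step can be performed $l$ times. We obtain the statement with $\eta=(-1,1,\dots,1)$.
\end{proof}

Put $R_0=d(4d)^d(C+1)$.

\begin{Proposition}\label{pr5.3}
Let $\mu$ be admissible and $R\geq R_0$. If $f$ is supported on $|n|=R+1$, satisfies \eqref{5.3}, and $f(n)\in V_{n-\mu}$ for all $n$, then $f=0$.
\end{Proposition}

\begin{proof}
Suppose that $f\neq0$. Take $n$ and $\eta$ from Lemma \ref{le5.2} and put $k=n-\mu$. The $d+1$ intervals $(l/4d,l)$ with $l=(4d)^i(C+1)$, $0\le i\le d$, are disjoint. We choose $l$ among these values so that the interval contains none of the numbers $|k_j|$.

If $k_j\notin\Z$ or $|k_j|\geq l$, we can choose $\beta_j$ so that
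\begin{equation*}
\omega^{\beta_j}(k_j+\nu_j)=\omega^{\beta_j}(k_j)+|\nu_j|\qquad\text{for }0\le\eta_j\nu_j\le l .
\end{equation*}
Otherwise $k_j\in\Z$ and $|k_j|\le l/4d$. In that case we take $\beta_j=+$ and use $|k_j+\nu_j|\geq|k_j|+|\nu_j|-l/2d$. For all $\nu$ in Lemma \ref{le5.2} we get
\begin{equation*}
\omega^\beta(k+\nu)\geq\omega^\beta(k)+2l-l/2>\omega^\beta(k)+C .
\end{equation*}
Hence $\ord f(n)^\beta>\omega^\beta(k)+C$, which contradicts Lemma \ref{le5.1}.
\end{proof}

By a \emph{Bessel solution} with parameter $\mu$ we mean a family
\begin{equation}\label{5.4}
U(n)=\sum_\ep p_\ep(n;t)B_\ep(n-\mu)\in V_{n-\mu},\qquad n\in\Z^d,
\end{equation}
such that $\pd_tU=LU$. Using Lemma \ref{le2.1} and \eqref{5.1}, we expand $t(\pd_tU-LU)(n)$ in the basis $B_\ep(n-\mu)$. The heat equation becomes a linear system for the coefficients of the $p_\ep$, and the matrix of this system is polynomial in $\mu$. A solution of the system over the field $\C(\mu)$ will be called a \emph{generic Bessel solution}.

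\begin{Corollary}\label{co5.4}
Let $\Omega=\{n\in\Z^d:|n|\le R_0\}$.
\begin{itemize}
\item[(a)] A Bessel solution which is generic, or has an admissible parameter, is determined by its values on $\Omega$. For $R\geq R_0$, the same holds for families on $|n|\le R$ that satisfy the equations at $|n|<R$.
\item[(b)] Suppose that a generic Bessel solution is polynomial in $\mu$ on $\Omega$. Then each $U(n)$ has poles only on hyperplanes $\mu_i\pm\mu_j=s$ with $s\in\Z$, $i\ne j$ and $c_i^2=c_j^2$.
\end{itemize}
\end{Corollary}

\begin{proof}
Let $R\geq R_0$. In the equations at $|n|=R$, consider the matrix that multiplies the unknowns at $|n|=R+1$. By Proposition \ref{pr5.3} it is injective at every admissible point, so it has a rational left inverse that is regular at that point. Induction on $R$ gives (a). It also shows that in (b) each $U(n)$ is regular at all admissible points. The other points form a countable union of the stated hyperplanes and of affine subspaces of codimension two. Since the polar set of a rational function has pure codimension one, (b) follows.
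\end{proof}

\section{Operators with finite heat kernel}\label{se6}

We are now ready for the main results. In each of the conditions below, $L$ may first be replaced by a gauge equivalent operator.

\begin{Theorem}\label{th6.1}
Let $c_1^2,\dots,c_d^2$ be distinct, and let $L$ be an operator of the form \eqref{1.1}. Then the following conditions are equivalent up to gauge transformations.
\begin{itemize}
\item[(i)] The heat kernel of $L$ is finite.
\item[(ii)] $e^{tL}e^{-tL_0}$ is a polynomial in $t$.
\item[(iii)] $L$ is a rational Darboux transform of $L_0$. That is, $L\in\cD_\cO$, and \eqref{1.4} holds for some $P,Q\in\cD_\cO$ and some nonzero $\alpha^{(1)},\dots,\alpha^{(s)}\in\C^d$, $s\geq0$.
\item[(iv)] $L$ is bispectral with a rational Baker function. That is, $L\in\cD_\cO$, and there is a nonzero $Q\in\cD_\cO$ such that $\Psi_n(z)=Qz^n$ satisfies
\begin{equation*}
L\Psi_n(z)=\lambda(z)\Psi_n(z),\qquad B_f(z,\pd_z)\Psi_n(z)=f(n)\Psi_n(z),
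\end{equation*}
where $f$ runs over a nonzero ideal of $\C[n]$ and the $B_f$ are differential operators with rational coefficients.
\item[(v)] $L\in\cD_\cO$, $\deg(L-L_0)<0$, and there is a polynomial $\theta$ without zeros on $\Z^d$ such that $L^j\theta\in\cD$ for all $j\geq0$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{th6.2}
For arbitrary nonzero rates, conditions {\rm(ii)--(v)} are equivalent, up to gauge transformations, to each other and to the following condition.
\begin{itemize}
\item[(i$'$)] Formula \eqref{1.3} holds, and for each fixed $n$ the coefficients of $p_\ep(n,m;t)$ belong to $\cO$ as functions of $m$.
\end{itemize}
If $c_i^2=c_j^2$ for some $i\ne j$, then {\rm(i)} does not imply these conditions.
\end{Theorem}

The proofs occupy the next three subsections.

\subsection{Equivalence of the algebraic conditions}\label{ss6.1}

Here the rates are arbitrary. By Lemma \ref{le2.1}, (ii) implies (i$'$), and hence (i). By Proposition \ref{pr2.2}, (v) implies (ii).

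Assume (ii), and choose a gauge in which $r$ is minimal. Propositions \ref{pr4.3} and \ref{pr4.4} give (iii). Let $q$ be a common denominator, without zeros on $\Z^d$, of the operators $\fd^j(1)$, $0\le j\le r$. By \eqref{2.2} we have $qL^j\in\cD$ for all $j$. Thus $qLq^{-1}$ satisfies (v) with $\theta=q$.

For (iv) we use the standard anti-isomorphism between operators in $n$ and operators in $z$; see \cite{BHY}. If $f\in q\,\C[n]$, then $fQ\in\cD$. Proposition \ref{pr4.3}(b) gives $fQA(E)^j=QY$ for some $Y=\sum y_\nu(n)E^\nu\in\cD$. Applying both sides to $z^n$, we obtain (iv) with
\begin{equation*}
B_f=A(z)^{-j}\sum_\nu z^\nu y_\nu(z_1\pd_{z_1},\dots,z_d\pd_{z_d}).
\end{equation*}

For the converse implications we argue as in \cite[Lemma 4.1]{BC}. Suppose that $L\in\cD_\cO$ and that $PL=L_0P$ for some nonzero $P\in\cD_\cO$. Choose a polynomial $\theta$ without zeros on $\Z^d$ such that $P_1=P\theta\in\cD$. Then \eqref{4.3} holds with $L_1=\theta^{-1}L\theta$, so $L_1$ is terminating. Since \eqref{1.4} implies $PL=L_0P$, this shows that (iii) implies (ii).

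If (iv) holds, then $Q^*L^*=L_0Q^*$. By the preceding paragraph $L^*$ satisfies (ii), and hence (iii). Condition (iii) is preserved by transposition, which replaces $(P,Q)$ by $(\pm Q^*,P^*)$. So $L$ satisfies (iii). \qed

\subsection{Recovering the operator from its heat kernel}\label{ss6.2}

We now prove that (i) implies (ii) when the $c_i^2$ are distinct, and that (i$'$) implies (ii) for all rates. In both cases we first construct a generic Bessel solution $U(n;\mu)$ which is polynomial in $\mu$ for every $n$ and satisfies
\begin{equation}\label{6.1}
U(n;m)^+=u(n,m;t)\,\theta(m),\qquad\theta(m)\ne0,\qquad n,m\in\Z^d .
\end{equation}

\emph{Case 1: the $c_i^2$ are distinct and {\rm(i)} holds.} Every $m\in\Z^d$ is admissible. Lemma \ref{le5.1} holds for every $N$, so for integer parameters an element of $M$ vanishes if its $+$ component does. Replacing $\bI$ by $J$ in \eqref{1.3} therefore gives a nonzero Bessel solution with parameter $m$.

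Conversely, the $+$ component of any Bessel solution with parameter $m$ is a power series solution of the heat equation. It has order at least $|n-m|$ at $n$, so its initial value is supported at $m$. Hence it is a multiple of $u(n,m;t)$. The Bessel solutions with parameter $m$ thus form a line.

For $R\geq R_0$, let $\cS_R(m)$ be the space of families on $|n|\le R$ that satisfy the equations at $|n|<R$. Let $\cS_R$ be the corresponding space over $\C(\mu)$. By Corollary \ref{co5.4}(a), restriction to $\Omega$ identifies the $\cS_R(m)$ with a decreasing chain of finite-dimensional spaces, whose intersection is the space of Bessel solutions. The same is true of the $\cS_R$. Hence $\cS_R(m)\ne0$ for all $R$ and $m$, and $\dim\cS_R(m)=1$ once $R$ is large in terms of $m$.

The generic rank of a polynomial matrix is the maximum of its ranks on $\Z^d$. It follows that $\dim\cS_R=1$ for large $R$, so there is a nonzero generic Bessel solution $U$. We normalize it so that its coefficients on $\Omega$ are polynomials in $\mu$ without a common factor. By Corollary \ref{co5.4}(b), every $U(n)$ is polynomial in $\mu$.

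Fix $m$, and take $R$ with $\dim\cS_R(m)=\dim\cS_R=1$. By Cramer's rule, $\cS_R$ has a generator $U'$ which is regular and nonzero at $m$. By Corollary \ref{co5.4}(a), some coefficient of $U'$ on $\Omega$ is nonzero at $m$. So $U=\phi U'$ on $|n|\le R$, with $\phi$ regular at $m$. Our normalization forces $\phi(m)\ne0$. Thus $U(\cdot\,;m)\ne0$, which gives \eqref{6.1}.

\emph{Case 2: {\rm(i$'$)} holds.} Let $\theta(\mu)$ be a common denominator, without zeros on $\Z^d$, of the $p_\ep(n,\mu;t)$ with $n\in\Omega$. Put
\begin{equation*}
U(n;\mu)=\theta(\mu)\sum_\ep p_\ep(n,\mu;t)B_\ep(n-\mu).
\end{equation*}
Then \eqref{6.1} holds, and we must check that $U$ is a generic Bessel solution.

After multiplication by $\prod_i\Gamma(k_i+1)(c_it)^{-k_i}$, the functions $t^jB_\ep^+(k)$ have Taylor coefficients that are rational in $k$. By Lemma \ref{le5.1}, any finite set of these functions is linearly independent for generic admissible $k$. It is therefore independent for all $k$ with positive integer coordinates outside a hypersurface. For fixed $n$, the coefficients of $t(\pd_tU-LU)(n)$ consequently vanish on a Zariski dense set of points $\mu$, and so they vanish identically.

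Each hyperplane in Corollary \ref{co5.4}(b) contains lattice points, while the coefficients of $U(n)$ belong to $\cO$. Hence every $U(n)$ is polynomial in $\mu$.

\emph{The degree in $\mu$ is bounded.} In both cases write
\begin{equation*}
U(n;\mu)=\sum_\ep q_\ep(n;\mu,t)J_{n-\mu-\ep}.
\end{equation*}
Here $q_\ep$ is a polynomial in $(\mu,t)$ which is divisible by $t^{|\ep|}$ and has degree at most $N+d$ in $t$. Let $h(n)$ be the largest total degree of the $q_\ep(n;\mu,t)$, and let $\bar q_\ep$ be their homogeneous components of degree $h(n)$. By \eqref{2.3},
\begin{equation*}
m_i\bI_{n+\nu-m}=(n_i+\nu_i)\bI_{n+\nu-m}+c_it\,(\bI_{n+\nu+e_i-m}-\bI_{n+\nu-e_i-m}).
\end{equation*}
We use this identity to remove all powers of $m$ from the left side of \eqref{6.1}. The result is $e^{tL}\theta=\sum_jt^jX_je^{tL_0}$, where $X_j$ contains only shifts with $|\nu|\le j$. Thus $X_j=\fd^j(\theta)/j!$. Moreover, $\hat X_j(n,z)=0$ for $j>h(n)$, and
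\begin{equation}\label{6.2}
\hat X_{h(n)}(n,z)=\sum_\ep\bar q_\ep(n;v(z),1)\,z^{-\ep}.
\end{equation}
This is nonzero, because the monomials $z^{-\ep}$ form a basis of $\C[z^{\pm1}]$ over $\C[v_1,\dots,v_d]$.

We claim that $h(n)$ attains its maximum on $\Omega$. Otherwise there is an $R\geq R_0$ for which $h=\max_{|n|=R+1}h(n)$ exceeds $h(n)$ for all $|n|\le R$. Put $F(n,z)=\hat X_h(n,z)$ for $|n|=R+1$, and $F=0$ elsewhere. The rows of $X_h$ and of $\fd(X_h)=(h+1)X_{h+1}$ vanish for $|n|\le R$. So $f(n)=z^nF(n,z)$ satisfies \eqref{5.3}. Lemma \ref{le5.2} with $l=C+1$ gives a point $n$ and constants $\gamma_\nu$ such that
\begin{equation}\label{6.3}
0\ne F(n,z)=\sum_\nu\gamma_\nu z^\nu F(n+\nu,z),\qquad|\nu|=2l,\quad\eta_j\nu_j\geq0 .
\end{equation}

Let $G$ be the product of the $2^d$ conjugates of $F(n,z)$ under the involutions $z_j\mapsto-1/z_j$. It is a nonzero polynomial in $v_1,\dots,v_d$. Choose $w\in\C^d$ with nonzero coordinates and $G(w)\ne0$. Then $G(sw)$ is a nonzero polynomial in $s$. It is the product of the values of $F(n,z)$ at the $2^d$ solutions of $v(z)=sw$.

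As $s\to0$, each factor is $O(s^{h-N-d})$ by \eqref{6.2}. As $s\to\infty$, the solutions satisfy $|z_j|\asymp|s|^{\pm1}$, with all choices of signs, and each factor is $O(s^h)$. By \eqref{6.3}, the factor with $|z_j|\asymp|s|^{-\eta_j}$ is $O(s^{h-2l})$. Comparing the order of $G(sw)$ at $0$ with its degree, we obtain
\begin{equation*}
2^d(h-N-d)\le2^dh-2l .
\end{equation*}
This is false for $l=C+1$, which proves the claim. Hence $\fd^j(\theta)=0$ for large $j$, and $\theta^{-1}L\theta$ is terminating. This completes the proof of Theorem \ref{th6.1} and of the first statement of Theorem \ref{th6.2}. \qed

\subsection{Coinciding rates}\label{ss6.3}

It remains to construct the counterexample in Theorem \ref{th6.2}. We may rescale $t$, conjugate by $(-1)^{n_j}$, and add a free operator in the other variables. So it is enough to treat $d=2$ and $c_1=c_2=1$.

Let $S$ and $T$ be the unit shifts in $s=n_1+n_2$ and $y=n_1-n_2$. We let $(s,y)$ run over all of $\Z^2$ and restrict to $s\equiv y\pmod 2$ at the end. Put $H=T+T^{-1}$ and $K=T-T^{-1}$, so that $L_0=(S+S^{-1})H$. We regard $H^{-1}$ as a formal series in $T^{-1}$.

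For each even $s$ choose any $\gamma_s\notin\Z$, and put $x=y+\gamma_s$. Since $[H,x]=K$, we have $(H+x^{-1}K)(H-x^{-1}K)=H^2$. Hence the operators
\begin{equation*}
g_s=\Id-x^{-1}KH^{-1},\qquad g_s^{-1}=\Id+H^{-1}x^{-1}K
\end{equation*}
are inverse to each other. For odd $s$ put $g_s=\Id$. Let $g$ act as $g_s$ on the level $s$, and define $L=gL_0g^{-1}$. For even $s$ the blocks of $L$ are
\begin{equation*}
L_{s,s\pm1}=\frac{x-1}xT+\frac{x+1}xT^{-1},\qquad
L_{s\pm1,s}=\frac{x+1}xT+\frac{x-1}xT^{-1}.
\end{equation*}
So $L$ has the form \eqref{1.1}. The gauge invariant $a_{e_1}(n)a_{-e_1}(n+e_1)$ is $1-2/y+O(y^{-2})$ on even levels and $1+2/y+O(y^{-2})$ on odd levels. It is not a rational function of $n$, and so (iii) fails.

The block $(s,s')$ of $e^{tL}$ is $g_sI_rg_{s'}^{-1}$, where $r=s-s'$ and $I_r=I_r(2tH)$. We claim that it is a sum of terms
\begin{equation}\label{6.4}
\phi(y)\,t^jT^aI_{r+a'}\,\phi'(y),\qquad|a|,|a'|\le j\le3 .
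\end{equation}
The entries of such a term are multiples of $t^j\bI_{n-m+\nu}$ with $|\nu|=\max(|a|,|a'|)\le j$. By Lemma \ref{le2.1}, the claim will therefore prove (i).

For $r\ne0$ we have
\begin{equation}\label{6.5}
H^{-1}I_r=\frac tr\,(I_{r-1}-I_{r+1}).
\end{equation}
If $s\ne s'$, at most two applications of \eqref{6.5} give \eqref{6.4}. Two are needed only when both levels are even, and then $|r|\geq2$. If $s=s'$ is odd, there is nothing to prove.

Let $s=s'$ be even, and put $Y=g_s^{-1}(x^2-1)=x^2+H^{-1}Kx$. Then
\begin{equation*}
g_sI_0g_s^{-1}(x^2-1)=(x^2-1)I_0+Z-x^{-1}KH^{-1}Z,\qquad Z=[I_0,Y].
\end{equation*}
Using $[H,x]=K$, $[K,x]=H$, Bessel's equation and \eqref{6.5}, we find
\begin{align*}
Z&=4t\,xKI_1+2t\,HI_1+4t^2K^2I_0,\\
H^{-1}Z&=4t^2xK(I_0-I_2)+2t\,I_1+2t^3K^2(I_1-I_3).
\end{align*}
This gives \eqref{6.4} and finishes the proof of Theorem \ref{th6.2}. \qed

\medskip
We conclude with two consequences. The first says that the operators in these theorems are algebraically integrable. The second shows that variable off-diagonal coefficients are essential on the lattice, in every dimension.

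\begin{Corollary}
Suppose that $L$ satisfies {\rm(i$'$)}, or that the $c_i^2$ are distinct and the heat kernel of $L$ is finite.
\begin{itemize}
\item[(a)] $L$ belongs to a commutative ring of difference operators with field of fractions $\C(z_1,\dots,z_d)$.
\item[(b)] If $L=L_0+V(n)\Id$, then $V=0$.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) Work in the gauge of Proposition \ref{pr4.3}. For a Laurent polynomial $h$, the operator $X=Qh(E)P$ satisfies $XQ=Q\,(hA^k)(E)$. Together with $L$, these operators generate a ring isomorphic to $\C[\lambda]+A^k\C[z^{\pm1}]$.

(b) The functions $V(n)$ and $L^j(n,n)$ are gauge invariant. By (v), $V$ is rational of negative degree, and $\theta(n)L^j(n,n)$ is a polynomial for all $j$. If $V\ne0$, choose an irreducible hypersurface on which $V$ has a pole of the largest order $p\geq1$. Now $L^j(n,n)-V(n)^j$ is a polynomial of degree less than $j$ in the translates of $V$. So $L^j(n,n)$ has a pole of order $jp$ on this hypersurface, which is impossible for large $j$.
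\end{proof}

\end{document}
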